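# The Exact Delay–Redundancy Exponent of Almost Instantaneous Codes for Rational Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the best binary code with multiple code trees and a decoding delay of $k$ bits approaches the entropy. For every non-dyadic memoryless source with rational probabilities, the minimum redundancy is $2^{-(E+o(1))k}$, where $E$ is given by an explicit equation containing one convex program for each prime that occurs in the probabilities. The exponent is therefore an arithmetic quantity. For instance, it is $4/3$ for the source $(1/3,1/3,1/3)$ and about $1.86$ for the source $(1/3,2/3)$. Codes attaining the exponent place atypical source words in every code interval and use them to halve its probability accurately.

## I. Introduction

The Huffman code [1] is optimal for a memoryless source when each letter is encoded by one fixed code tree. Yamamoto, Tsuchihashi, and Honda [2] showed that almost instantaneous fixed-to-variable-length (AIFV) codes can do better with two code trees and two bits of decoding delay. They asked for the best code under an arbitrary bound on the decoding delay.

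Hu, Yamamoto, and Honda [3] introduced codes with $m$ trees and $m$ bits of delay, and proved that their worst-case redundancy is $1/m$ for $m\le4$. Hashimoto and Iwata formalized the class of all $k$-bit delay decodable codes [4], [5]. They proved that Huffman codes are optimal for $k=1$ [4] and AIFV codes for $k=2$ [6]. Sugiura et al. gave a general representation of finite-delay codes [7] and a construction based on integer programming [8]. But these works do not determine the compression rate that a large delay permits.

Finite-precision arithmetic coding is known to have redundancy exponentially small in the number of buffered code bits; see [9] and the discussion in [10]. For delay measured in source letters, Shayevitz, Meron, Feder, and Zamir [10] obtained an exponential upper bound and, for almost all sources, an exponential lower bound with a different exponent.

In this paper, we obtain the exact exponent of the minimum redundancy of $k$-bit delay codes for every source with rational probabilities. This answers the question of [2] for these sources, up to a subexponential factor in the redundancy.

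We use the representation of a code by unions of intervals, and of its redundancy by a divergence, as in [10]. Diophantine approximation was applied earlier to variable-to-variable codes, for example in [11]. Our other tools are Baker's theorem [12], Weyl differencing, Banaszczyk's transference theorem [14], and the comparison of spread with variance that Paterson et al. used for the overhang problem [15].

In Section II, we define the codes and state the main theorem. The lower bound on the redundancy is proved in Section III, and codes attaining it are constructed in Section IV. Finally, the exponent is evaluated for some sources in Section V.

## II. Codes with $k$-bit decoding delay

### A. Definition of the codes

Let $\mathcal X$ be a finite alphabet with $|\mathcal X|\ge2$, rational probabilities $p_a>0$, least probability $p_{\min}$, and entropy $H$. We write $P(x)$ for the probability of a word $x$, $\emptyset$ for the empty word, and $\log$ for $\log_2$. A *complete prefix set* is a finite set of words that contains exactly one prefix of each infinite source sequence. A binary string of length $t$ is identified with a dyadic subinterval of $[0,1)$ of length $2^{-t}$. Lebesgue measure is denoted by $\lambda$.

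A code consists of finitely many code trees, one of which is initial. Each tree assigns to each letter a possibly empty binary codeword and the next tree. Let $f(x)$ be the output for a source word $x$.

**Definition 1 ($k$-bit delay code).** Let $U(x)$ be the union of the intervals of all strings of length $|f(x)|+k$ that are prefixes of $f(xx')$ for some $x'$. The code has *delay $k$* if these sets are nonempty, and are disjoint for distinct words of the same length.

Thus $k$ bits beyond $f(x)$ identify $x$. This restates the definition of extendable $k$-bit delay decodable codes in [5]. The definition implies that $U(xa)\subset U(x)$, and that

$$U(x)\text{ lies in a dyadic interval of length }2^{-|f(x)|}\text{ and is a union of dyadic intervals of length }2^{-|f(x)|-k}.\tag{1}$$

The redundancy of a code is $\lim_n n^{-1}\mathbb E|f(X_1\cdots X_n)|-H$. Let $R_k$ be its infimum over all codes of delay $k$. It is nonincreasing in $k$. If the source is *dyadic*, i.e., every $p_a$ is a power of $1/2$, then $R_k=0$. We assume from now on that the source is not dyadic.

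**Lemma 1.** Let $\mathcal W\ne\{\emptyset\}$ be a complete prefix set, and let $W$ be its word emitted by the source. Suppose that nonempty sets $V(x)$ are given for all prefixes $x$ of words of $\mathcal W$, such that $V(\emptyset)=[0,1)$ and $V(x)$ is the disjoint union of the $V(xa)$ for $x\notin\mathcal W$. Suppose that each $V(x)$ lies in a dyadic interval of some length $2^{-t}$ and is a union of dyadic intervals of length $2^{-t-k}$. Then

$$R_k\le\frac{k+\mathbb E\log\bigl(P(W)/\lambda(V(W))\bigr)}{\mathbb E|W|}.$$

*Proof:* Take $t=t(x)$ maximal, and use one code tree for each proper prefix $x$. After reading $x$, the encoder has output the $t(x)$ bits of the interval containing $V(x)$. After reading $W$, it extends the output to the $t(W)+k$ bits of an interval inside $V(W)$, and returns to the initial tree. Then $U(x)\subset V(x)$, and the same holds after rescaling in later phrases. Hence the delay is $k$. The bound follows from $t(W)\le-\log\lambda(V(W))$ and $\mathbb E\log(1/P(W))=H\,\mathbb E|W|$. Q.E.D.

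### B. The exponent

Let $\mathcal P$ consist of $2$ and all primes dividing a numerator or denominator of some $p_a$. A *$\mathcal P$-number* is a product of integer powers of these primes. If $\ell^j$ is the power of $\ell$ in a $\mathcal P$-number $G$, its $\ell$-adic absolute value is $|G|_\ell=\ell^{-j}$. We have the product formula $G\prod_{\ell\in\mathcal P}|G|_\ell=1$.

For a vector $\nu\in[0,\infty)^{\mathcal X}$ of letter counts, with $|\nu|=\sum_a\nu_a$, put

$$h(\nu)=\sum_a\nu_a\log\frac{|\nu|}{\nu_a},\qquad s(\nu)=\sum_a\nu_a\log\frac1{p_a},\qquad v_\ell(\nu)=\sum_a\nu_a\log|p_a|_\ell .$$

The function $h$ is concave, homogeneous, and nondecreasing in each coordinate. For integral $\nu$, the number of words with counts $\nu$ lies between $2^{h(\nu)}(|\nu|+1)^{-|\mathcal X|}$ and $2^{h(\nu)}$. For $B\ge0$, define

$$M_\ell(B)=\max\{v_\ell(\nu):h(\nu)\ge1,\ s(\nu)\le1+B\},\qquad M(B)=\sum_{\ell\in\mathcal P}M_\ell(B).$$

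Each $M_\ell$ is concave and nondecreasing, and it is continuous at $0$ by compactness. The product formula gives $\sum_\ell v_\ell=s$. At $B=0$ only $\nu=p/H$ is feasible, so $M(0)=1$. The choice $\nu=(1+B)p/H$ gives $M(B)\ge1+B$. Hence the equation

$$M(B)=2-\frac B2\tag{2}$$

has a unique root $B^*$, and $0<B^*\le2/3$.

**Theorem 1.** For every non-dyadic memoryless source with rational probabilities,

$$\lim_{k\to\infty}\frac1k\log\frac1{R_k}=E(p):=2-B^*.$$

**Remark 1.** Equation (2) balances two losses. Let $N=2^k$. If the boundaries of a code interval separate source words of relative probability $N^{-B}$, then rounding their lengths costs about $N^{B-2}$. On the other hand, a word is shared among about $N$ intervals before it is decoded. A type of continuation can appear in all of them only if it has at least $N$ members. Such types allow the probability of an interval to be adjusted in relative steps of $N^{1-M(B)}$, which costs about $N^{2-2M(B)}$.

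## III. Lower bound on the redundancy

In this section $N=2^k$, and $\|\xi\|$ is the distance from $\xi$ to the nearest integer.

### A. Ideal lengths are rarely close to integers

**Lemma 2.** For each $\eta>0$ there are an integer $r$ and $\kappa>0$ such that the following holds for large $N$. Let $T=\lceil N^\eta\rceil$, and let $Z$ be the concatenation of $r$ independent source words, each with length uniform on $\{1,\dots,T\}$. Fix $\xi>0$ and a sign. With probability at least $1-N^{-\kappa}$, every number $2^j\xi P(Z)^{\pm1}$, $j\in\mathbb Z$, that lies in $[1/2,N]$ is at distance more than $N^{-\eta}$ from the integers.

*Proof:* Write $Z=Z_1\cdots Z_r$, and let $Y_i\in[1,2)$ equal $P(Z_i)^{\pm1}$ times a power of two. Some $p_a$ is not a power of two. Baker's theorem [12, Ch. 3] gives $\|j\log p_a\|\ge C^{-1}j^{-C}$ for all integers $j\ge1$, with a constant $C$.

Put $\psi_j=\sum_ap_ae^{2\pi\mathrm ij\log p_a}$. The $j$-th Fourier coefficient of $\log Y_i$ has modulus at most $2/(T|1-\psi_j|)=O(j^{2C}/T)$. By the Erdős–Turán inequality [13], the probability that $\log Y_i$ lies in a subinterval of $[0,1)$ differs from its length by $O(T^{-1/(2C+1)})$. Put $\eta'=\eta/(6C+3)$ and $\omega=1/\lceil N^{\eta'}\rceil$. Then $Y_i$ lies in any subinterval of $[1,2)$ of length at least $\omega^2$ with probability between half and twice that length.

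Let $Q_i(\Xi,\zeta)=\Pr\{\|\Xi Y_1\cdots Y_i\|\le\zeta\}$. Divide $[1,2)$ into $n\le1/\omega$ equal intervals, and resample $Y_i$ within its interval to obtain $Y_i'$. Except with probability $8\omega$, we have $\omega/n\le|Y_i-Y_i'|\le1/n$. The Cauchy–Schwarz inequality therefore gives

$$Q_i(\Xi,\zeta)^2\le8\omega+\sup_{\Xi\omega/n\le\Xi'\le\Xi/n}Q_{i-1}(\Xi',2\zeta).\tag{3}$$

Take $r=\lceil1/\eta'\rceil+1$ and $b=2^{-r-1}$. Start with $i=r$, $\Xi\in(b,N]$, and $\zeta=N^{-\eta}$. As long as $\Xi>b$, apply (3) with $n=\min\{1/\omega,\lceil\Xi/b\rceil\}$. Then $b\omega/2\le\Xi'\le\max\{\omega\Xi,b\}$. After at most $r$ steps, $\Xi\in[b\omega/2,b]$ and $\zeta<b\omega/2$, so the remaining probability is zero.

Thus $Q_r(\Xi,N^{-\eta})=O(\omega^{2^{-r}})$ uniformly for $\Xi\in(b,N]$. Sum this over the $O(\log N)$ numbers $\Xi\in(b,N]$ of the form $2^j\xi$. Q.E.D.

### B. Proof of the lower bound

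Fix $0<B<B^*$, and take $\eta>0$ so small that

$$M(B)+B/2+(|\mathcal P|+1)\eta<2.\tag{4}$$

We show that, for large $k$, no code of delay $k$ has redundancy at most $N^{B-2-6\eta}$. Suppose that such a code exists.

Let $\mathcal C$ be the complete prefix set obtained by stopping as soon as the probability of the word is at most $N^{-1-B}$. Its words have length $O(k)$. Let $G$ be the $\mathcal P$-number for which $|G|_\ell$ is the least power of $\ell$ that is at least $N^{M_\ell(B)+\eta}$, for each $\ell\in\mathcal P$.

*Choice of a source word.* Let $n=O(N^\eta)$ be $rT$ plus the maximum length in $\mathcal C$. By (1), $-\log\lambda(U(x))$ differs from $|f(x)|$ by at most $k$. The chain rule over consecutive blocks of $n$ letters hence gives a word $x_0$ such that, with $u(w)=\lambda(U(x_0w))$ and $\bar u(w)=u(\emptyset)P(w)$,

$$\sum_{w\in\mathcal X^n}P(w)\ln\frac{\bar u(w)}{u(w)}\le D:=N^{B-2-4\eta}.$$

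By nesting and the log-sum inequality, the same bound holds on every complete prefix set with lengths at most $n$. Define

$$\Gamma(z)=\sum_{w\in\mathcal C}\Bigl(\sqrt{u(zw)}-\sqrt{\bar u(zw)}\Bigr)^2+\Bigl(u(z)-\sum_{w\in\mathcal C}u(zw)\Bigr).$$

Both terms are nonnegative. Since $\bar u\ln(\bar u/u)\ge(\sqrt u-\sqrt{\bar u})^2+\bar u-u$, we have $\sum_{|z|=j}\Gamma(z)\le u(\emptyset)D$ for every $j\le rT$. Hence $\mathbb E[\Gamma(Z)/\bar u(Z)]\le D$.

Only $k^{O(1)}$ values $P(w)$ occur in $\mathcal C$. By Markov's inequality and Lemma 2, we can fix $z$ with the following properties.

- (a) $\Gamma(z)\le2D\bar u(z)$.
- (b) Every number in $[1/2,N]$ of the form $2^j\bar u(zw)$ with $w\in\mathcal C$, or of the form $2^j/(\bar u(z)G)$, is at distance more than $N^{-\eta}$ from the integers.

Property (a) implies $u(z)=(1+o(1))\bar u(z)$. Choose a power of two $\sigma$ with $2N\sigma\le\bar u(z)<4N\sigma$. By (1), $U(x_0z)$ is a union of between $N$ and $5N$ dyadic intervals of length $\sigma$. We call them cells.

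*Few cells meet a divided word.* Suppose that $w\in\mathcal C$ and that $U(x_0zw)$ meets $j\ge2$ cells. By (1), $u(zw)$ is a positive multiple of a power of two $\delta\ge j\sigma/N$. Also $\bar u(zw)\le4\sigma N^{-B}$. We have $|u(zw)-\bar u(zw)|\ge\delta N^{-\eta}$: this follows from (b) if $\bar u(zw)\ge\delta/2$, and is clear otherwise. Therefore

$$\Bigl(\sqrt{u(zw)}-\sqrt{\bar u(zw)}\Bigr)^2\ge\frac16\min\Bigl\{\frac{\delta^2N^{-2\eta}}{\bar u(zw)},\ \delta N^{-\eta}\Bigr\}\ge\frac{j\sigma}{24}N^{B-2-2\eta}.$$

By (a), all such words together meet only $O(N^{1-2\eta})$ cells.

*Few cells meet a word of large $\ell$-adic value.* If $w\in\mathcal C$ has counts $k\nu$, then $s(\nu)\le1+B+O(1/k)$. Suppose that $|P(w)|_\ell>|G|_\ell$ for some $\ell$. Then $v_\ell(\nu)\ge M_\ell(B)+\eta$. By compactness, $h(\nu)\le1-\eta''$ for large $k$, with a fixed $\eta''>0$. Hence there are $o(N)$ such words. Each undivided one meets a single cell.

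*A contradiction.* At least $N/2$ cells meet neither kind of word. For such a cell $I$, the words $w\in\mathcal C$ whose sets meet $I$ have their sets inside $I$. The sum $S_I$ of their probabilities $P(w)$ lies in $G\mathbb Z$.

By (a), one of these cells contributes $O(D\sigma)$ to $\Gamma(z)$, counting its uncovered length in the second term. For this cell, the Cauchy–Schwarz inequality gives $|\sigma-\bar u(z)S_I|=O(\sigma\sqrt D)$. Put $\Xi=\sigma/(\bar u(z)G)$. By the product formula,

$$N^B/4\le\Xi=O\bigl(N^{M(B)-1+|\mathcal P|\eta}\bigr).$$

By (4), $\Xi\le N$ and $\|\Xi\|=O(\Xi\sqrt D)=o(N^{-\eta})$. This contradicts (b).

Letting $\eta\to0$ and $B\to B^*$, we obtain $\limsup k^{-1}\log(1/R_k)\le2-B^*$. Q.E.D.

## IV. Construction of codes attaining the exponent

We construct the sets of Lemma 1 by repeatedly dividing code intervals and distributing source words among the pieces. The length given to a word must stay close to its probability, while the lengths given to its ancestors must stay on their coarser grids. We meet these conditions together by rounding in a lattice. The rounding is occasionally expensive, and we show that this happens seldom enough.

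### A. Parameters and dictionaries

Put $B=B^*$, $g=1-B/2$, $M_\ell=M_\ell(B)$, and

$$\theta_\ell=\max_a\frac{\log|p_a|_\ell}{\log(1/p_a)},\qquad\theta=\sum_{\ell\in\mathcal P}\theta_\ell .$$

Since $\sum_ap_a=1$, some letter has $|p_a|_\ell\ge1$. Hence $\theta_\ell\ge0$ and $M_\ell\le(1+B)\theta_\ell$. Using (2) and $g\ge B$, we get

$$\sum_\ell M_\ell=1+g,\qquad\theta(1+B)\ge1+g,\qquad\theta\ge1.\tag{5}$$

Fix a large integer $J$. Let $k=(J+1)L$ and $K=2^L$, with $L\to\infty$. The constants $C_i$ and those in $O(\cdot)$ depend only on $p$, and not on $J$. We write $a\lesssim b$ if $a\le k^Cb$ for a constant $C$ that may depend on $J$. Such a factor is eventually smaller than every fixed positive power of $K$.

**Lemma 3.** For $2\le n\le K$ there is a complete prefix set $\mathcal D_n$, with disjoint subsets $\mathcal D_{n,j}$ for $j\in\{0\}\cup\mathcal P$, that has the following properties.

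- (a) Every word has length $O(L)$ and probability at least $k^{-C_1}n^{-1-B}$.
- (b) $\mathcal D_{n,0}$ consists of $nk^2$ words of a common probability $\pi_n\in[k^{-C_1}/n,\ k^{-5}/n]$.
- (c) $\mathcal D_{n,\ell}$ consists of $n$ words $w$ with $P(w)\le k^{-5}/n$ and $|P(w)|_\ell\ge k^{-C_1}n^{M_\ell}$.
- (d) The other words have probability at most $\pi_n$. All but $O(nk^3)$ of them have probability at least $p_{\min}\pi_n$.

*Proof:* Take $\nu=p/H$ for $j=0$, and a vector attaining $M_\ell$ for $j=\ell$. For a large constant $C$, there are at least $nk^2$ words with counts $\lceil\nu_a\log(nk^C)\rceil$. Select the required number of them. Prefix the families by distinct words of a common length $O(\log k)$ and of probability at most $k^{-5}$. This gives (b) and (c).

Complete the prefix set by adding the missing siblings along the selected words. There are $O(nk^3)$ of these. Then subdivide each added word until the probabilities are at most $\pi_n$. This gives (d), and (a) holds for large $C_1$. Q.E.D.

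### B. States of code intervals

A *cell of level $t$* is a dyadic interval $I$ of length $|I|=K^{-t}$. Its state records the source words assigned to it and their ancestors from the last $J$ steps.

**Definition 2 (State).** A state of $I$ is a rooted tree with the following data.

- (A) All leaves have depth $J$, and each node has at most $k^{C_2}$ children. Each node is labelled by a source word that extends or equals the label of its parent. We write $P(x)$ for the probability of the label of $x$.
- (B) A node $x$ of depth $d$ has a weight $w(x)$, which is a positive multiple of $K^{-d}|I|$. The root has weight $|I|$. The weight of an internal node is the sum of the weights of its children.
- (C) An internal node $x$ has an integer $n_x\in[1,K]$ and *marked children* $x[j]$, $j\in\{0\}\cup\mathcal P$. If $n_x=1$, they all coincide with its only child, which has the same label. Otherwise the label of $x[j]$ extends that of $x$ by a word of $\mathcal D_{n_x,j}$. Furthermore,
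$$w(x[0])\ge k^{-C_1-1}w(x),\qquad w(x[\ell])\ge k^{-C_1-1}n_x^{-B}w(x).$$
- (D) Each node has a number $A(x)$ with $P(x)\le4A(x)w(x)$. It equals $1$ at leaves, and $A(x)=n_xA(x[j])$ for every marked child.

The *core* of $x$ is the set of leaves reached from $x$ through marked children. The *main leaf* of $x$ is reached by always taking the child marked $0$. The *density* of a leaf $y$ is $\rho_y=w(y)/P(y)$. Note that a state has $\lesssim1$ nodes.

The state of $[0,1)$ is a path of empty words, with all weights and all numbers $n_x,A(x)$ equal to $1$. We fix a horizon $T$ later. A cell is *active* if its level is less than $T$ and all its densities lie in $[1/2,2]$. Otherwise it is *final*. Every active cell is divided into $K$ subcells as follows.

### C. Division of a cell

Here and in Section IV-D, we divide all weights and all probabilities of labels by the length $|I|/K$ of a subcell. Weights at depth $d$ are then multiples of $u_d=K^{1-d}$.

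*Numbers of parts.* A node $x$ of depth $1$ receives $n(x)=w(x)$ subcells of its own, numbered from $1$. Each descendant $x'$ will occupy the first $n(x')$ of them. With $q=k^{-C_1-1}K^{-B}$, we put, for a child $x'$ of any node $x$ of depth at least $1$,

$$n(x')=\min\Bigl\{n(x),\ \max\Bigl\{1,\Bigl\lfloor\frac{n(x)w(x')}{q\,w(x)}\Bigr\rfloor\Bigr\}\Bigr\}.$$

Let $m(x)=w(x)/n(x)$, and say that $x$ is *cut* if $n(x)\ge2$. Marked children satisfy $n(x')=n(x)$. A cut child satisfies $m(x')\ge q\,m(x)$. A child with $n(x')<n(x)$ satisfies $m(x')\le2q\,m(x)$. Hence every cut node of depth $d$ has

$$m(x)\ge q^{d-1}\ge m_d:=K^{-dB}.\tag{6}$$

*Planned weights.* We define weights $w_i(x)$, which vanish for $i>n(x)$, from the top down. At depth $1$ they equal $1$. For each child $x'\ne x[0]$ of a node $x$ of depth $d$, divide $w(x')$ as evenly as possible into $n(x')$ multiples of $u_{d+1}$. Give the rest of $w_i(x)$ to $x[0]$. Then $\sum_iw_i(x)=w(x)$, and

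$$w_i(x)=(1+o(1))\,m(x)\qquad(1\le i\le n(x)).\tag{7}$$

To check (7), note that it is exact for uncut nodes. For cut nodes of depth $d\ge2$, we have $u_d/m(x)\le(Kq)^{1-d}\lesssim K^{-1/3}$. Each child $x'\ne x[0]$ satisfies $|w_i(x')-w(x')/n(x)|\le2q\,m(x)+u_{d+1}$ for $i\le n(x)$, and $m(x[0])\gtrsim m(x)$. By induction on the depth, all relative errors in (7) are $\lesssim K^{-B}+K^{-1/3}$.

*Precision.* The division uses a parameter $c\in\{K^{C_3}4^j:j=0,1,\dots\}$, which is determined by the state in Section IV-D. Put

$$\tau=K^{-JB}/c,\qquad\varepsilon=\sqrt c\,K^{-gJ},\qquad\text{so that }\ \varepsilon^2\tau=K^{-2J}.$$

We allow only values with $\tau\ge K^{-0.9J}$, so that $\varepsilon\le K^{-0.55J}$. Let $c_{\max}$ be the largest allowed value. We will have $C_3\ge10$.

For a cut leaf $y$, put $\pi(y)=P(y)\pi_{n(y)}$. Then $\pi(y)\gtrsim m(y)$, and $\tau\le\pi(y)\le2k^{-5}m(y)$. Let $\mathfrak a_y$ be the additive group generated by those numbers $\pi(y)p_a^j$, with $a\in\mathcal X$ and $j\ge0$, that are at least $\tau$.

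**Lemma 4.** Let $y$ be a cut leaf and $n=n(y)$. There are real numbers $\beta_{y,i}$, $1\le i<n$, with the following property. For any $b_{y,i}\in\mathfrak a_y$ with $|b_{y,i}-\beta_{y,i}|\le\pi(y)$, a complete set of extensions of $y$ can be divided into $n$ parts so that:

- (a) the first $i$ parts have total probability $\rho_y^{-1}\sum_{j\le i}w_j(y)+b_{y,i}-\beta_{y,i}$;
- (b) each part has at most $k^{C_2}$ words, all of probability at least $p_{\min}\tau$;
- (c) each part contains one word of $y\mathcal D_{n,\ell}$ for each $\ell$ and two words of $y\mathcal D_{n,0}$, and these words do not depend on the $b_{y,i}$.

*Proof:* Start from $y\mathcal D_n$, whose words have probability at least $\tau$ by (6). Give each part the words in (c) and $O(k^3)$ of the exceptional words in Lemma 3(d). Give each part other than the first a reserve of $k^2-2$ further words of $y\mathcal D_{n,0}$. So far each part has probability $o(m(y))$.

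The remaining words have probabilities in $[p_{\min}\pi(y),\pi(y)]$. By (7), we can distribute them so that the first $i$ parts have probability $\rho_y^{-1}\sum_{j\le i}w_j(y)-\beta_{y,i}$, where $\beta_{y,i}/\pi(y)\in[C_4,C_4+1]$ and $C_4$ is a large constant.

It remains to move probability $b_{y,i}$ from the reserve of part $i+1$ to part $i$. By carrying from higher to lower powers of each $p_a$, write

$$b_{y,i}/\pi(y)=\gamma_0+\sum_a\sum_{j\ge1:\ \pi(y)p_a^j\ge\tau}\gamma_{a,j}p_a^j$$

with integer coefficients, where $\gamma_{a,j}$ is nonnegative and less than the denominator of $p_a$. The double sum is bounded by a constant, so $0\le\gamma_0\le C_4+2$ if $C_4$ is large.

Move $\gamma_0$ whole reserve words. For each $(a,j)$, take $\gamma_{a,j}$ other reserve words and move their extensions by $a^j$, leaving the siblings behind. This uses $O(k)$ reserve words and creates $O(k^2)$ words. Hence (b) holds. Q.E.D.

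The next lemma supplies compatible transfers $a_{y,i}$ of weight and $b_{y,i}$ of probability.

**Lemma 5.** Let $z$ be a cut node of depth $9$, and let $1\le i<n(z)$. Let $\mathcal S$ be the set of nodes $x$ in the subtree of $z$ with $n(x)>i$. With $c$ chosen as in Section IV-D, there are random numbers $a_{y,i}$ and $b_{y,i}\in\mathfrak a_y$, for the leaves $y\in\mathcal S$, such that:

- (a) the sum of the $a_{y,i}$ in the subtree of any $x\in\mathcal S$ of depth $d$ lies in $u_d\mathbb Z$, and it is zero for $x=z$;
- (b) $|b_{y,i}-\beta_{y,i}|\le\pi(y)$;
- (c) $e_{y,i}:=a_{y,i}-\rho_y(b_{y,i}-\beta_{y,i})$ has mean zero, and $|e_{y,i}|\le\varepsilon\sqrt{m(y)}$.

We postpone the proof and complete the construction.

**Procedure 1 (Division of an active cell).**

1. Apply Lemma 5 independently for all $z$ and $i$, and divide each cut leaf by Lemma 4.
2. In its $i$-th subcell, give a leaf $y$ the weight $w_i(y)+a_{y,i}-a_{y,i-1}$, where $a_{y,0}=a_{y,n(y)}=0$. Obtain the weights of internal nodes by summation. Delete the old root, so that all depths decrease by one. Multiply each $A(x)$ by $n(x)$.
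3. Put $n_y=n(y)$ for each old leaf. If $y$ is not cut, give it one child with the same label and weight. If it is cut, its children in the $i$-th subcell are the words of its $i$-th part. The words in Lemma 4(c) become $y[\ell]$, $y[0]$, and an *absorber*.
4. Give each child $y'$ of a cut leaf $y$, except the absorber, the weight $\rho_yP(y')$, rounded randomly and without bias to an adjacent multiple of $K^{-J}$. For $y'=y[0]$, add $\pm\lceil\varepsilon P(y')K^J\rceil K^{-J}$ with a uniform sign. These random choices are independent. The absorber receives the remaining weight.

The extra sign in step 4 will prevent densities from staying at unfavorable values.

By Lemma 4(a), the weight in step 2 equals $\rho_y$ times the probability of the part, plus $e_{y,i}-e_{y,i-1}$, where $e_{y,0}=e_{y,n(y)}=0$. Hence the absorber also has an unbiased weight. The weight errors of the absorber and of $y[0]$ are $\lesssim K^{-J}+\varepsilon\sqrt{m(y)}$, and their probabilities are $\gtrsim m(y)$. The other children have errors at most $K^{-J}$. Therefore every new leaf $y'$ satisfies

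$$P(y')(\rho_{y'}-\rho_y)^2\lesssim\varepsilon^2,\qquad|\rho_{y'}-\rho_y|\lesssim\varepsilon/\sqrt\tau\le K^{-0.1J}.\tag{8}$$

In particular, its weight is positive.

The new trees are states. Conditions (A) and (B) follow from Lemmas 4 and 5(a). By (6) and Lemma 5, $a_{y,i}=o(m(y))$. So each surviving node has weight $(1+o(1))w(x)/n(x)$ in each of its subcells. Marked children accompany their parent into all its subcells, and their weight ratios to it change by a factor $1+o(1)$. When they are created, these ratios exceed the bounds in (C) by a factor of at least $(1-o(1))k$. A node survives for at most $J$ steps, so (C) holds. The same observations give (D).

### D. Lattice rounding

For a cut node $x$, let $\mathfrak a(x)$ be the sum of the groups $\mathfrak a_y$ over its core. Write $A=A(x)$ and $m=m(x)$. Let $G(x)$ be the $\mathcal P$-number for which $|G(x)/P(x)|_\ell$ is the largest power of $\ell$ not exceeding

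$$K^{-C_5}A^{M_\ell}\bigl(mA^{-B}/\tau\bigr)^{\theta_\ell},\tag{9}$$

for each $\ell\in\mathcal P$. Let $\Delta_I$ be the maximum of $K^{J-d}/A(x)$ over all nodes $x$ of the state, where $d$ is the depth of $x$.

**Lemma 6.** The constants $C_5,C_6>0$ can be chosen, independently of $C_3$, so that the following holds for every cut node $x$ of depth $d\ge9$, with parent $x^-$.

- (a) $G(x)\in\mathfrak a(x)$. If $x$ is a marked child, then also $G(x)\in\mathfrak a(x^-[0])$.
- (b) If $\Delta_I\le c$, then
$$G(x)\le K^{C_6}\,m_d\,K^{-(J-d)g}/c.\tag{10}$$

*Proof:* A $\mathcal P$-number $G$ belongs to an additive group generated by $\mathcal P$-numbers if, for each $\ell\in\mathcal P$, some generator has $\ell$-adic value at least $|G|_\ell$.

Follow the children marked $\ell$ from $x$ to a leaf $y$. Definition 2 and Lemma 3 give

$$|P(y)|_\ell\gtrsim|P(x)|_\ell A^{M_\ell},\qquad\pi(y)\gtrsim mA^{-B},\qquad|\pi(y)/P(y)|_\ell\ge K^{-O(1)}.$$

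Take a letter $a$ attaining $\theta_\ell$ and the largest $j$ with $\pi(y)p_a^j\ge\tau$. Then $|p_a^j|_\ell\ge(p_{\min}\pi(y)/\tau)^{\theta_\ell}$. This proves the first part of (a) for large $C_5$.

Marked siblings have the same $A$. Their values of $m$ and of $|P(\cdot)|_\ell$ differ by factors $K^{O(1)}$. Increasing $C_5$ gives the second part.

For (b), put $\Delta=K^{J-d}/A\in[1,c]$. Then $mA^{-B}/\tau=(m/m_d)\,c\Delta^B$ and $P(x)\le4KAm$. By (5), (9), and the product formula,

$$G(x)\le K^{O(1)}\,m\,(m/m_d)^{-\theta}\,K^{-(J-d)g}\,\Delta^{g-\theta B}c^{-\theta}.$$

By (5) and (6), $m(m/m_d)^{-\theta}\le m_d$ and $\Delta^{g-\theta B}c^{-\theta}\le\max\{c^{-\theta},c^{g-\theta(1+B)}\}\le1/c$. Q.E.D.

We fix $C_3=C_6+10$. For $d\ge10$, let $\mathcal R(c,d,G)$ be the set of $\rho\in[1/2,2]$ for which there are integers $j,j'$ with

$$1\le j\le\frac{Ku_d}{\varepsilon\sqrt{m_d}},\qquad\Bigl|\frac{\rho j}{u_d}-\frac{j'}G\Bigr|\le\frac{K^2}{m_d}.\tag{11}$$

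Since $K^2u_d/m_d\le K^{-1/3}$, (11) forces $1\le j'\le3jG/u_d$. Each pair confines $\rho$ to an interval of length $2K^2u_d/(jm_d)\ge2\varepsilon$. If $G$ satisfies (10), the total length of these intervals is at most

$$\frac{6K^3u_dG}{\varepsilon m_d^{3/2}}\le6K^{C_6+4}c^{-3/2}.\tag{12}$$

Here $d$ cancels because $g+B/2=1$.

Let $y_*$ be a leaf of largest weight, with ties broken by a fixed rule, and let $\rho_*$ be its density. Put

$$\chi_I^2=\frac{\sum_yw(y)(\rho_y-\rho_*)^2}{\sum_yw(y)}.$$

**Definition 3 (Choice of precision).** A value $c<c_{\max}$ is *admissible* if:

- (A) $\Delta_I\le c$;
- (B) $\chi_I\le K\varepsilon$;
- (C) $\rho_*\notin\mathcal R(c,d,G(x))$ for every cut node $x$ of depth $d\ge10$.

The cell uses the least admissible value, or $c_{\max}$ if there is none. We denote this value by $c_I$ and the corresponding $\varepsilon$ by $\varepsilon_I$.

*Proof of Lemma 5:* We omit the index $i$. Let $\Lambda$ be the set of vectors $(a_y,b_y)_y$ that satisfy Lemma 5(a) and $b_y\in\mathfrak a_y$. It is a lattice of full rank $r\lesssim1$ in the hyperplane $\sum_ya_y=0$. Use the Euclidean norm whose square is

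$$\sum_y\Bigl(\frac{b_y}{\pi(y)}\Bigr)^2+\sum_y\Bigl(\frac{a_y-\rho_yb_y}{\varepsilon\sqrt{m(y)}}\Bigr)^2.$$

It suffices to find $r$ linearly independent vectors of $\Lambda$ of norm at most $1/r$. Indeed, expand the point $(0,\beta_y)_y$ in these vectors, and round each coefficient without bias to an adjacent integer. The error has mean zero and norm at most $1$.

Banaszczyk's theorem [14] states that the $r$-th successive minimum of a Euclidean lattice of rank $r$, times the length of a shortest nonzero dual vector, is at most $r$. So it suffices to show that a linear form on the hyperplane vanishes if it is integral on $\Lambda$ and has norm at most $r^2$.

Extend such a form to the whole space with the same norm, and write it as $\sum_y(\xi_ya_y-\zeta_yb_y)$. Then

$$\zeta_y\mathfrak a_y\subset\mathbb Z,\qquad|\xi_y|\lesssim\frac1{\varepsilon\sqrt{m(y)}},\qquad|\rho_y\xi_y-\zeta_y|\lesssim\frac1{m(y)}.\tag{13}$$

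The set $\mathcal S$ is closed under taking marked children. For $x\in\mathcal S$ of depth $d$, let $\xi_x,\zeta_x$ be the values at its main leaf $y$. This leaf has $m(y)\gtrsim m_d$. If $x\ne z$, moving weight $u_d$ between the main leaves of $x$ and $x^-$ gives a vector of $\Lambda$. Hence

$$(\xi_x-\xi_{x^-})u_d\in\mathbb Z.\tag{14}$$

We show that all $\zeta_y$ vanish and all $\xi_y$ are equal.

*Case $c=c_{\max}$.* Here $\tau\le4K^{-0.9J}$ and $\varepsilon\ge K^{-0.55J}/2$. By (6) and (13), $|\zeta_y|\lesssim K^{0.55J+J/3}$, so $|\zeta_y|\tau=o(1)$. The group $\mathfrak a_y$ contains a positive number at most $\tau/p_{\min}$. Hence $\zeta_y=0$. Now (13) gives $|\xi_x-\xi_{x^-}|u_d\lesssim u_d/m_d\le K^{-2}$, so the integer in (14) is zero.

*Case of admissible $c$.* Definition 3(B) gives $m(y)(\rho_y-\rho_*)^2\le K^3\varepsilon^2$. Hence, by (13),

$$|\xi_x|\lesssim\frac1{\varepsilon\sqrt{m_d}},\qquad|\rho_*\xi_x-\zeta_x|\lesssim\frac{K^{3/2}}{m_d}.$$

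For $x\ne z$, the same bounds hold for $x^-$. We claim that

$$(\zeta_x-\zeta_{x^-})G(x)\in\mathbb Z\quad\Longrightarrow\quad(\xi_x,\zeta_x)=(\xi_{x^-},\zeta_{x^-}).\tag{15}$$

Let $j$ be the integer in (14) and $j'$ the integer in (15). If $j\ne0$, then $\pm(j,j')$ satisfies (11) for $\rho_*$, contrary to Definition 3(C). So $j=0$. Then $|j'|\le K^2G(x)/m_d<1$ by (10), which proves (15).

Next, $\zeta_y=\zeta_x$ for every $y$ in the core of $x$. This follows by induction from the leaves. If it holds for the marked children of $x$, then $\zeta_{x[\ell]}G(x[\ell])$ and $\zeta_{x[0]}G(x[\ell])$ are integers by Lemma 6(a). Since $\zeta_{x[0]}=\zeta_x$, (15) gives $\zeta_{x[\ell]}=\zeta_x$.

Consequently $\zeta_xG(x)\in\mathbb Z$ for all $x\in\mathcal S$. At the top, (13) gives $|\zeta_z|\lesssim1/(\varepsilon m_9)$. By (10), $|\zeta_z|G(z)\lesssim K^{C_6+9}/c\le K^{-1}$, so $\zeta_z=0$. Finally, apply (15) from $z$ downwards. It gives $\zeta_x=0$ and $\xi_x=\xi_z$ throughout $\mathcal S$. Q.E.D.

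### E. Evaluation of the redundancy

At every step, the labels of the current leaves, including those in final cells, form a complete prefix set. Let $X$ be an infinite source sequence independent of the construction. Let $\rho_t$ be the density of its leaf after $t$ steps, and let $I_t$ be the cell of that leaf. Both stay constant once the cell is final.

For every fixed $X$, the sequence $\rho_t$ is a martingale with respect to the random choices of the construction. Indeed, the absorbers are determined by the state and have unbiased weights. Every other new leaf has an unbiased weight even after conditioning on step 1 of Procedure 1. We have $\rho_0=1$, and $\rho_t\in[1/3,3]$ by (8).

**Lemma 7.** For a large constant $C_7$ and $T=\lfloor K^{2gJ-C_7}\rfloor$, we have $\Sigma:=\mathbb E(\rho_T-1)^2=o(1)$.

*Proof:* Each division creates $\lesssim K$ leaves. By (8), after undoing the normalization,

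$$\Sigma=\sum_{t<T}\mathbb E(\rho_{t+1}-\rho_t)^2\lesssim\mathbb E\sum_{I\text{ active}}|I|\,\varepsilon_I^2.\tag{16}$$

The levels $t<J$ contribute at most $JK^{-1.1J}$ to the last sum. For every other active cell, either $c_I=K^{C_3}$ or $c_I/4$ is not admissible. We consider three classes of such cells.

*Class 1: $c_I=K^{C_3}$, or $c_I/4$ violates Definition 3(A).* Then $c_I\le K^{C_3}+4\Delta_I$. A node $x$ of depth $d$ at level $t$ was created as a leaf in a cell of length $K^{J-d}K^{-t}$. At each later step it enters $n(x)$ subcells, and $A(x)$ is multiplied by $n(x)$. Hence the sum of $1/A(x)$ over the cells of level $t$ containing $x$ is at most $1$.

Sum over $d$ and over the $\lesssim1$ leaves of each earlier cell. This gives $\sum_I|I|\Delta_I\lesssim1$ on each level. So this class contributes $\lesssim TK^{C_3-2gJ}$.

*Class 2: $c_I/4$ violates Definition 3(B).* Then $\varepsilon_I^2\le4\chi_I^2/K^2$. Let $\rho^\circ$ be the density that the root of the state had as a leaf, $J$ steps earlier. Since $w(y_*)\gtrsim|I|$,

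$$|I|\chi_I^2\lesssim\sum_yP(y)(\rho_y-\rho^\circ)^2.$$

So this class contributes $\lesssim K^{-2}\sum_{J\le t<T}\mathbb E(\rho_t-\rho_{t-J})^2\le JK^{-2}\Sigma$.

*Class 3: $c_I/4$ satisfies Definition 3(A) and violates (C).* The ancestor of $y_*$ at depth $1$ has $\gtrsim K$ parts, and all weight ratios along the path to $y_*$ exceed $q$. Hence $y_*$ is cut. Its children marked $0$, over all its subcells, have total probability $\gtrsim|I|$.

Let $\mathcal E_t$ be the event that $I_t$ is an active cell of this class and $X$ begins with one of these children. For fixed $X$, this event is determined before the next division. Writing $\varepsilon_t=\varepsilon_{I_t}$, the class contributes $\lesssim\sum_{t<T}\mathbb E[\mathbf 1_{\mathcal E_t}\varepsilon_t^2]$. We bound this sum for each fixed $X$.

On $\mathcal E_t\cap\{c_{I_t}=c\}$, we have $\rho_t=\rho_*\in\mathcal R(c/4,d,G)$ for some $d$ and some $G$ satisfying (10) with $c/4$. Given $X$ and $t$, there are only $\lesssim1$ possible pairs $(d,G)$, for two reasons.

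- The label of $y_*$ is a prefix of $X$ whose probability is within a factor $\lesssim1$ of $K^{-t}$. So it has $\lesssim1$ possible values.
- Every label in the state extends the root label by $O(Jk)$ letters. By (9), $G/P(y_*)$ is then, in the units of Section IV-C, a $\mathcal P$-number with exponents $O(Jk)$.

For each $c$, partition the real line into intervals $Q$ of length $\varepsilon/2$, where $\varepsilon=\sqrt cK^{-gJ}$. Put

$$\alpha_{t,c,Q}=\Pr\{\mathcal E_t,\ c_{I_t}=c,\ \rho_t\in Q\}.$$

By (12), for each $t$ and $c$, the intervals $Q$ with $\alpha_{t,c,Q}>0$ have total length at most $K^{O(1)}c^{-3/2}$. Therefore

$$\sum_{t,c,Q:\ \alpha_{t,c,Q}>0}\varepsilon^3\le TK^{O(1)-2gJ}.\tag{17}$$

Let $\rho_t'$ come from an independent copy of the construction with the same $X$, and put $D_t=|\rho_t-\rho_t'|$. This is a submartingale bounded by $3$. On $\mathcal E_t$, step 4 of Procedure 1 adds to $\rho_t$ an independent symmetric jump of size at least $\varepsilon_t$. By Jensen's inequality, the conditional mean of $D_{t+1}$ is then at least $\max\{D_t,\varepsilon_t\}$. Hence

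$$\sum_{t<T}\mathbb E\bigl[\mathbf 1_{\mathcal E_t}\max\{\varepsilon_t-D_t,0\}\bigr]\le3.$$

Since $\Pr\{\rho_t'\in Q\}\ge\alpha_{t,c,Q}$, independence gives $\sum\alpha_{t,c,Q}^2\,\varepsilon\le6$. By (17) and the Cauchy–Schwarz inequality,

$$\sum_{t<T}\mathbb E[\mathbf 1_{\mathcal E_t}\varepsilon_t^2]=\sum_{t,c,Q}\alpha_{t,c,Q}\,\varepsilon^2\le\bigl(TK^{O(1)-2gJ}\bigr)^{1/2}.$$

Substituting the three bounds into (16), with $C_7$ large, gives $\Sigma\lesssim K^{-1}+K^{-2}\Sigma$. Hence $\Sigma=o(1)$. Q.E.D.

*Completion of the proof of Theorem 1:* By Lemma 7, we can fix an outcome of the construction for which the mean of $(\rho_T-1)^2$ over $X$ is at most $1/18$. By (8), all densities in one cell differ by $o(1)$. So every density in a final cell of level less than $T$ is at distance at least $1/3$ from $1$. Hence $X$ reaches level $T$ with probability at least $1/2$. Its final word $W$ then has $P(W)\le3K^{-T}$, which implies $|W|\ge T$ for large $L$. Thus $\mathbb E|W|\ge T/2$.

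The final cells partition $[0,1)$. In each of them, represent the nodes of the state by nested intervals whose lengths are their weights. For a prefix $x$ of a final word, let $V(x)$ be the union of the intervals of the final leaves that extend $x$.

We check the condition of Lemma 1. Let $y$ be a leaf of a cell of level $t$. Then $V(y)$ lies in that cell. It is also a union of dyadic intervals of length $K^{-t-J}$. In final cells of level at most $t+J$, this follows from Definition 2(B). Any other part of $V(y)$ lies in a cell of level $t+J$ whose root is $y$, and that whole cell belongs to $V(y)$.

Any remaining prefix $x$ lies strictly between a leaf $y$ of some level $t$ and some children of $y$. Then $V(x)$ is the union of the sets of these children. It lies in a cell of length $K^{-t}$ and is a union of dyadic intervals of length $K^{-t-1-J}=2^{-k}K^{-t}$.

Since $\lambda(V(W))\ge P(W)/3$, Lemma 1 gives

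$$R_k\le\frac{2(k+\log3)}T\le K^{O(1)-(2-B^*)J}.$$

As $k=(J+1)L$ and $R_k$ is nonincreasing,

$$\liminf_{k\to\infty}\frac1k\log\frac1{R_k}\ge\frac{(2-B^*)J-O(1)}{J+1}.$$

The constant does not depend on $J$. Letting $J\to\infty$ and combining this with Section III proves Theorem 1. Q.E.D.

## V. The exponent of particular sources

We first identify the rational sources for which delay is least effective.

**Corollary 1.** Every non-dyadic rational source has $4/3\le E(p)<2$. Equality $E(p)=4/3$ holds if and only if all $p_a$ are powers of $1/b$ for a single integer $b$.

*Proof:* The bounds restate $0<B^*\le2/3$. Equality holds if and only if $M(2/3)=5/3$. This means that $\nu^\circ=(5/3)p/H$ maximizes every $v_\ell$.

Since $h(\nu^\circ)>1$, all nearby $\nu$ with $s(\nu)=5/3$ are feasible. So equality forces each $v_\ell$ to be a multiple of $s$. The vectors of prime exponents of the $p_a$ are then positively proportional. Hence $p_a=b^{-n_a}$ for a rational $b>1$ and positive integers $n_a$. The equation $\sum_ab^{-n_a}=1$ makes $b$ a root of a monic integer polynomial, so $b$ is an integer.

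Conversely, for such a source each $v_\ell$ is a nonnegative multiple of $s$. Hence $M(B)=1+B$. Q.E.D.

In particular, a uniform source has exponent $4/3$ unless its alphabet size is a power of two.

Next consider $p=(1/3,2/3)$, and let $\nu_2$ count the more probable letter. Then $v_2=-\nu_2$ and $v_3=s+\nu_2$. Let $\nu_2^+$ and $\nu_2^-$ be the largest and smallest values of $\nu_2$ subject to $s(\nu)=1+B$ and $h(\nu)\ge1$. Equation (2) becomes

$$\tfrac32B+\nu_2^+-\nu_2^-=1.$$

Numerically, $B^*\approx0.14$, with $\nu_2^+\approx1.24$ and $\nu_2^-\approx0.45$. Thus $E(p)\approx1.86$. Splitting the more probable letter by a fair coin gives the uniform ternary source, and lowers the exponent to $4/3$.

## VI. Conclusion

We determined the exponent of the minimum redundancy of binary $k$-bit delay codes for every non-dyadic memoryless source with rational probabilities. It is given by (2), which combines the counting of types with the prime factorizations of the probabilities.

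The construction proves existence and uses very many code trees, and the $o(1)$ term depends on the source. We have not determined the subexponential factor of $R_k$ or the number of code trees needed to attain $E(p)$. Another open problem is to extend (2) to irrational algebraic probabilities, where the complex embeddings of the number field must be treated together with its primes.
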